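\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Flat}{\mathrm{flat}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\MSO}{\mathrm{MSO}}
\DeclareMathOperator{\dom}{dom}

\title{Equations for Regular Tree Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite trees, tree algebras, regular languages, profinite equations}

\begin{document}

\begin{abstract}
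We give explicit equations that axiomatise the regular algebras among all finitary algebras of
infinite trees. Two Ramsey-type schemes are needed for linear trees, and one suffices for non-linear
trees. The latter result answers a question of Blumensath. We also settle his conjecture that
regularity is axiomatised by equations $t=t'$ with $t'$ regular: it is true if $t'$ may be a limit
of regular trees, and false if $t'$ has to be an actual tree. The positive half rests on a
Myhill--Nerode theorem for infinite trees.
\end{abstract}

\maketitle

\section{Introduction}

For words, finite or infinite, regularity is a finiteness condition: a language is regular precisely
when a finite semigroup or a finite $\omega$-semigroup recognises it. For infinite trees the
corresponding statement fails. Boja\'nczyk and Klin~\cite{BK19} found an algebra that is
\emph{finitary} (finitely generated, with finitely many elements of each arity) and that recognises
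a non-regular language. Blumensath~\cite{Blu20} therefore singled out the \emph{regular} tree
algebras, the finitary algebras that recognise only regular languages. He proved that they admit
syntactic algebras and that they form the only pseudo-variety characterising the regular languages.

One expects a pseudo-variety to be given by equations. General theorems in the tradition of
Reiterman~\cite{Rei82} show that such equations exist~\cite{MU19,Blu21}, but they do not say what
the equations are. The algebraic characterisation in \cite[Theorem~6.11]{Blu20} does not provide
them either, since it asks for two auxiliary algebras. In the conclusion of~\cite{Blu20} it is
conjectured that one needs, for every tree~$t$, an equation $t=t'$ where $t'$ is a regular tree
depending on~$t$. For algebras of non-linear trees, the task of finding a concrete axiomatisation
is posed as an open question in \cite[Section~2]{Blu26}. The strongest result in this direction is due
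to Colcombet, Doumane, and Kuperberg~\cite{CDK25}, who showed that finiteness does imply regularity
if one considers only regular trees and allows non-linear substitutions. Their theorem says nothing
about the products of non-regular trees, and we will see that it fails for the linear algebras
of~\cite{Blu20}.

In this article we determine the equations. Our main result (Theorem~\ref{thm:main}) states that a
finitary tree algebra is regular if, and only if, it satisfies two laws that mention neither
automata nor logic. The \emph{folding law} says that a tree keeps its product when it is folded into
a finite graph, provided the back edges are taken from a suitable set that is large in the sense of
Ramsey's theorem. The \emph{exchange law} says that, for all sequences $(p_i)_i$ and $(r_i)_i$ of
regular terms, there are $i<j$ such that $(p_ir_i)^\omega$ and $(p_ir_j)^\omega$ have the same
product. Neither law can be omitted. For non-linear trees the folding law alone is enough
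(Theorem~\ref{thm:nonlinear}), which answers the question from~\cite{Blu26}. Both theorems use the
result of~\cite{CDK25}.

Independently of~\cite{CDK25}, we settle the conjecture from~\cite{Blu20}. If $t'$ is allowed to be
a limit of regular trees, as is usual for profinite equations, the conjecture holds, with exactly one
equation for each closed tree (Theorem~\ref{thm:limit}). If $t'$ has to be an actual regular tree it
fails, even when $t'$ may depend on the algebra (Theorem~\ref{thm:counter}). The positive part follows
from a statement that does not refer to algebras at all (Corollary~\ref{cor:MN}): a language of infinite
trees is regular if, and only if, its Myhill--Nerode equivalence has finite index and both the
language and its complement are unions of regular languages.

The material is arranged in the following way. Section~\ref{sec:algebras} recalls tree algebras and
fixes our notion of an equation. We prove the Myhill--Nerode theorem in Section~\ref{sec:MN} and
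apply it to the conjecture in Section~\ref{sec:limit}. Section~\ref{sec:fold} contains the main
theorem and Section~\ref{sec:nonlinear} its non-linear version. The counterexamples are collected in
Section~\ref{sec:counter}.

\section{Tree algebras and equations}\label{sec:algebras}

We work in the setting of~\cite{Blu20}. Alphabets and domains of algebras are ranked sets
$A=(A_n)_{n<\omega}$, and functions between them preserve arities. The set $\bbT_nA$ consists of the
finite and infinite trees labelled by elements of~$A$ and by variables $x_0,\dots,x_{n-1}$ of
arity~$0$, where the number of successors of a vertex is the arity of its label. Such trees are
\emph{linear}, which means that no variable occurs twice, and their root is not a variable.
Trees without variables are \emph{closed}. We write $u\preceq v$ if the vertex~$u$ lies on the path
from the root to~$v$, $|v|$ for the depth of~$v$, and $t|_v$ for the subtree at~$v$.

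The map $\sing:A\to\bbT A$ sends $a\in A_n$ to $a(x_0,\dots,x_{n-1})$, and
$\Flat:\bbT\bbT A\to\bbT A$ substitutes the labels of a tree into each other. If $x_i$ does not occur
in the label of a vertex, the subtree at its $(i+1)$-th successor is discarded. A \emph{tree algebra}
$\frakA=\langle A,\pi\rangle$ has a product $\pi:\bbT A\to A$ with $\pi\circ\sing=\id$ and
$\pi\circ\bbT\pi=\pi\circ\Flat$. The second law is called \emph{associativity}. An equivalence relation on each
domain~$A_n$ is a \emph{congruence} if replacing all labels of a tree by equivalent ones yields an
equivalent product. The quotient by a congruence is again a tree algebra.

A language is \emph{regular} if it is definable in monadic second-order logic ($\MSO$) or,
equivalently, accepted by a non-deterministic parity automaton. A finitary algebra is \emph{regular}
if $\pi^{-1}(a)\cap\bbT C$ is a regular language for all $a\in A$ and all finite $C\subseteq A$.
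Regular algebras recognise exactly the regular languages \cite[Lemma~3.2, Theorems 3.3 and~3.4]{Blu20}.
A tree is \emph{regular} if it has only finitely many different subtrees. For such a tree~$t$, the
language $\{t\}$ is regular, and by Rabin's basis theorem every non-empty regular language contains a
regular tree (see~\cite{Tho97}).

We will also substitute into trees that are not linear. A \emph{term} over~$\Sigma$ is a tree over
$\Sigma\cup\{x\}$ whose root is not labelled by the variable~$x$. Here $x$~may occur any number of
times, including zero and infinitely many. The tree consisting of just~$x$ is called the
\emph{trivial term}, and it is admitted only where we say so. For terms $p,r$ and a closed tree~$s$, we
denote by $pr$ and $p(s)$ the results of replacing every~$x$ in~$p$ by $r$ and~$s$, respectively. An
infinite product $p_0p_1p_2\cdots$ of terms is a closed tree, and $p^\omega:=ppp\cdots$ is the unique
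closed tree~$z$ with $z=p(z)$. A \emph{context} is a term in which $x$ occurs exactly once. We
regard contexts as elements of $\bbT_1\Sigma$.

\begin{defi}
An \emph{equation} $\lim_i s_i=\lim_i t_i$ over a finite ranked set~$X$ is given by a filter~$\calF$ on a
set~$I$ and trees $s_i,t_i\in\bbT_mX$, for $i\in I$. An algebra~$\frakA$ \emph{satisfies} it if, for
every function $h:X\to A$,
\[
  \{\, i\in I \mid s_i^h=t_i^h \,\}\in\calF\,,
  \qquad\text{where } t^h:=\pi(\bbT h(t))\,.
\]
If all $s_i$ are equal to~$s$, we write $s=\lim_i t_i$.
\end{defi}

When $\calF$ is an ultrafilter, each side has a well-defined value in every finitary algebra, and
these values are preserved by morphisms. Thus we obtain a profinite equation in the usual sense. An
equation with an arbitrary filter abbreviates the equations for all ultrafilters extending it. For
the cofinite filter on~$\omega$, we recover the equations that hold `ultimately' in the sense of
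Eilenberg and Sch\"utzenberger~\cite{ES76}.

Our equations for tree algebras will involve closed trees only. The reason is the following
sharpening of \cite[Proposition~6.5]{Blu20}, where arities $0$~and~$1$ are used.

\begin{lem}\label{lem:zero}
A finitary tree algebra~$\frakA$ is regular if, and only if, $\pi^{-1}(a)\cap\bbT_0C$ is regular for
all $a\in A_0$ and all finite $C\subseteq A$.
\end{lem}
\begin{proof}
For the non-trivial direction, fix $C$ and~$m$, and let $t\in\bbT_mC$. For a vertex~$v$ not labelled
by a variable, let $\xi_v$ be the set of variables in~$t|_v$ and let $a_v\in A_{|\xi_v|}$ be the product
of~$t|_v$ after its variables have been renumbered consecutively. There are only finitely many possible
pairs $\lambda(v):=\langle\xi_v,a_v\rangle$. By associativity, the value of~$\lambda$ at the root
determines~$\pi(t)$, and $\lambda(v)$ is determined by $t(v)$ together with the values of~$\lambda$
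(or the variables) at the successors of~$v$. Only finitely many~$v$ have $\xi_v\neq\emptyset$. Hence
$\lambda$ is the unique labelling that obeys this local rule at these vertices and that specifies the
correct product at all others. By assumption this can be expressed in $\MSO$.
\end{proof}

\section{A Myhill--Nerode theorem}\label{sec:MN}

Throughout this section $\Sigma$ is a finite ranked set.

\begin{defi}
A \emph{valuation} is a function $\varphi:\bbT_0\Sigma\to V$ into a finite set such that
$\varphi(a(t_0,\dots,t_{n-1}))$ depends only on $a$ and $\varphi(t_0),\dots,\varphi(t_{n-1})$.
It is \emph{regular} if all preimages $\varphi^{-1}(y)$ are regular, and it is \emph{locally
constant} if every closed tree belongs to some regular language on which $\varphi$ is constant.
\end{defi}

For instance, if $\frakA$ is finitary and $C\subseteq A$ is finite, the restriction of~$\pi$
to~$\bbT_0C$ is a valuation. Note that a valuation need not be compatible with infinitely many
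simultaneous substitutions.

Being locally constant means being continuous for the topology generated by the regular languages.
This topology was studied by Schwarz and Staiger~\cite{SS10} for words and by Carton, Finkel, and
Lecomte~\cite{CFL19} for trees. It is not compact, and a continuous function into a finite set can
have non-regular preimages. (Take the characteristic function of a non-regular set of finite trees.)
For valuations this cannot happen.

\begin{thm}\label{thm:local}
A valuation is regular if, and only if, it is locally constant.
\end{thm}

We prepare the proof with some notation and a criterion. Enumerate the regular languages of closed
trees over~$\Sigma$ as $K_0,K_1,\dots$, and choose for each~$K_i$ a morphism from $\bbT\Sigma$ to a regular
algebra recognising it. Write $s\equiv_mt$ if the morphisms for $K_0,\dots,K_m$ do not distinguish $s$
and~$t$. Then ${\equiv_0}\supseteq{\equiv_1}\supseteq\cdots$ are congruences on~$\bbT\Sigma$ with
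finitely many classes of each arity, all these classes are regular, and every regular language of
closed trees is a union of $\equiv_m$-classes for all sufficiently large~$m$.

We may assume that the valuation $\varphi:\bbT_0\Sigma\to V$ is surjective. Then every letter
$a\in\Sigma_n$ induces a function $\bar a:V^n\to V$, and every context~$e$ induces a function
$\bar e:V\to V$ with $\varphi(e(s))=\bar e(\varphi(s))$.

\begin{lem}\label{lem:criterion}
The valuation~$\varphi$ is regular if there is some~$m$ with the following property.
\begin{itemize}
\item[$(*)_m$] If $e$ is a context with $\bar e\circ\bar e=\bar e$ and $s,s'$ are closed trees with
  $s\equiv_ms'\equiv_me^\omega$, then $\varphi(e(s))=\varphi(e(s'))$.
\end{itemize}
\end{lem}
\begin{proof}
As with the consistent labellings of Bilkowski and Skrzypczak~\cite{BS13}, the idea is to guess the
values of all subtrees. Given a closed tree~$t$, we call $\alpha:\dom(t)\to V$ \emph{admissible} if,
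for every vertex~$v$ with label~$a$ and successors $w_0,\dots,w_{n-1}$,
\begin{enumerate}
\item $\alpha(v)=\bar a(\alpha(w_0),\dots,\alpha(w_{n-1}))$, and
\item there is a closed tree $s^\alpha_v\equiv_mt|_v$ with $\varphi(s^\alpha_v)=\alpha(v)$.
\end{enumerate}
Condition~(2) depends only on $\alpha(v)$ and the $\equiv_m$-class of~$t|_v$. Hence admissibility is
expressible in $\MSO$. As the labelling $v\mapsto\varphi(t|_v)$ is admissible, it is sufficient to show
that any two admissible labellings $\alpha,\beta$ agree at the root. Suppose that they do not.

We construct a branch $v_0,v_1,\dots$ and contexts $c_0,c_1,\dots$ such that the functions
$g_i:=\bar c_0\circ\dots\circ\bar c_{i-1}$ satisfy
\begin{equation}\label{eq:visible}
  g_i(\alpha(v_i))\neq g_i(\beta(v_i))\,.
\end{equation}
We start with the root~$v_0$ and $g_0=\id$. Suppose that $v_i$ has label~$a$ and successors
$w_0,\dots,w_{n-1}$. By (1) and~\eqref{eq:visible}, the function $g_i\circ\bar a$ takes different values on
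the tuples $(\alpha(w_j))_j$ and $(\beta(w_j))_j$. We pass from the first tuple to the second one by
changing one component at a time, from left to right. There is some~$j$ at which the value changes. Set
\[
  v_{i+1}:=w_j
  \quad\text{and}\quad
  c_i:=a\bigl(s^\beta_{w_0},\dots,s^\beta_{w_{j-1}},x,s^\alpha_{w_{j+1}},\dots,s^\alpha_{w_{n-1}}\bigr)\,.
\]
Then \eqref{eq:visible} holds for $i+1$.

By~(2), $c_i$ is $\equiv_m$-equivalent to the context that lies between $v_i$ and~$v_{i+1}$ in~$t$.
Consequently,
\[
  t|_{v_i}\equiv_mc_ic_{i+1}c_{i+2}\cdots\,,\qquad\text{for all } i\,.
\]
By Ramsey's theorem there are $i_0<i_1<\cdots$ such that all contexts $c_{i_k}\cdots c_{i_l-1}$, for
$k<l$, are $\equiv_m$-equivalent and induce the same function on~$V$. Set
$e:=c_{i_0}\cdots c_{i_1-1}$ and $v:=v_{i_1}$. Then $\bar e\circ\bar e=\bar e$ and
$s^\alpha_v\equiv_ms^\beta_v\equiv_mt|_v\equiv_me^\omega$. Therefore $(*)_m$ yields
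$\bar e(\alpha(v))=\bar e(\beta(v))$. As $g_{i_1}=g_{i_0}\circ\bar e$, this contradicts~\eqref{eq:visible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A regular valuation is clearly locally constant. Suppose that $\varphi$ is not regular. By
Lemma~\ref{lem:criterion} there is, for every~$m$, a triple $e_m,s_m,s'_m$ violating~$(*)_m$. Such a
triple also violates $(*)_k$ for $k\leq m$, so we are free to pass to a subsequence. By the pigeonhole
principle and a diagonal argument, we may thus assume that all $\bar e_m$ are the same idempotent
function and that
\[
  e_k\equiv_me_m\,,\qquad\text{for all } k\geq m\,.
\]
Consider the tree $u:=e_0e_1e_2\cdots$ and the contexts $c_m:=e_0\cdots e_m$. We have
\[
  u=c_m(e_{m+1}e_{m+2}\cdots)\equiv_mc_m(e_m^\omega)\equiv_mc_m(s_m)\equiv_mc_m(s'_m)\,.
\]
On the other hand, $\bar c_m=\bar e_m$ implies that
\[
  \varphi(c_m(s_m))=\varphi(e_m(s_m))\neq\varphi(e_m(s'_m))=\varphi(c_m(s'_m))\,.
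\]
Hence, for no~$m$ is $\varphi$ constant on the $\equiv_m$-class of~$u$. Since every regular language
containing~$u$ includes one of these classes, $\varphi$ is not locally constant.
\end{proof}

The \emph{Myhill--Nerode equivalence} of a language $L\subseteq\bbT_0\Sigma$ relates two closed trees
$s$ and~$t$ if $e(s)\in L\Leftrightarrow e(t)\in L$ holds whenever $e$ is a context or the trivial term.

\begin{cor}\label{cor:MN}
A language $L\subseteq\bbT_0\Sigma$ is regular if, and only if,
\begin{enumerate}
\item its Myhill--Nerode equivalence has finite index, and
\item both $L$ and its complement are unions of regular languages.
\end{enumerate}
\end{cor}
\begin{proof}
If $L$ is regular, its Myhill--Nerode equivalence is coarser than some~$\equiv_m$, and (2) is trivial.
Conversely, by~(1) the map~$\varphi$ sending a tree to its class is a valuation, and there are finitely
many $e_0,\dots,e_k$ (contexts or trivial) that separate all classes. Given~$t$, we use~(2) to find some~$m$
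such that the $\equiv_m$-class of each $e_i(t)$ is contained in~$L$ or in its complement. Then
$s\equiv_mt$ implies $e_i(s)\equiv_me_i(t)$ for all~$i$ and, hence, $\varphi(s)=\varphi(t)$. By
Theorem~\ref{thm:local}, $\varphi$ is regular. So is~$L$, being a union of classes.
\end{proof}

A language of finite trees always satisfies~(2). In this case we recover the classical theorem.

\section{Limit equations}\label{sec:limit}

The conjecture in~\cite{Blu20} leaves open what kind of object the right-hand side of $t=t'$ is.
It cannot be a regular tree that is the same for all algebras: two different trees differ at some
vertex, so they are separated by a regular language and, hence, by a regular algebra. The natural
profinite reading is the following one.

\begin{defi}
Let $X$ be finite. A sequence $(t_n)_{n<\omega}$ of regular trees in~$\bbT_0X$ \emph{approximates}
$t\in\bbT_0X$ if every regular language containing~$t$ contains all but finitely many~$t_n$. In this
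case we call $t=\lim_nt_n$, taken with the cofinite filter, a \emph{limit equation}.
\end{defi}

Every closed tree~$t$ has an approximating sequence, as we can choose regular trees $t_n\equiv_nt$.

\begin{thm}\label{thm:limit}
\textup{(a)} A finitary tree algebra is regular if, and only if, it satisfies all limit equations.

\textup{(b)} One can choose a single approximating sequence for every closed tree such that a finitary
tree algebra is regular if, and only if, it satisfies the resulting equations. This remains true if
the cofinite filter is replaced by a non-principal ultrafilter.
\end{thm}
\begin{proof}
(a) If $\frakA$ is regular and $h:X\to A$, then $\{\,s\mid s^h=t^h\,\}$ is a regular language
containing~$t$. Hence $\frakA$ satisfies all limit equations.

Suppose that $\frakA$ is not regular. By Lemma~\ref{lem:zero} and Theorem~\ref{thm:local}, there is a
finite $C\subseteq A$ such that the restriction of~$\pi$ to~$\bbT_0C$ is not locally constant. We claim
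that there are $t\in\bbT_0C$ and regular trees $t_n\equiv_nt$ with
\begin{equation}\label{eq:bad}
  \pi(t_n)\neq\pi(t)\,,\qquad\text{for all } n\,.
\end{equation}
Otherwise, every~$t$ has a number $n(t)$ such that all regular trees in the $\equiv_{n(t)}$-class of~$t$ have
product~$\pi(t)$. Given an arbitrary tree $s\equiv_{n(t)}t$, choose a regular tree $r\equiv_ks$ where
$k:=\max\{n(s),n(t)\}$. Then $\pi(s)=\pi(r)=\pi(t)$. Thus $\pi$ is locally constant on~$\bbT_0C$, a
contradiction. By~\eqref{eq:bad}, $\frakA$ violates the limit equation $t=\lim_nt_n$.

(b) Up to renaming there are only countably many finite ranked sets. Hence there are at most $2^{\aleph_0}$
limit equations $t=\lim_nt_n$ with $t$ infinite. If such an equation is over~$X$, there are
$2^{\aleph_0}$ trees over $X\times\{0,1\}$ that project to~$t$. By a transfinite recursion of length at most
$2^{\aleph_0}$, we can therefore assign to each of these equations a tree~$\hat t$ projecting to its left-hand
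side~$t$, in such a way that different equations receive different trees.

We choose the sequence for~$\hat t$ as follows. For every~$k$, the projection of the $\equiv_k$-class
of~$\hat t$ is a regular language containing~$t$, so it contains some~$t_n$. The trees in this class
that project to~$t_n$ form a non-empty regular language. Let $s_k$ be a regular tree in it. Then
$(s_k)_k$ approximates~$\hat t$. For the trees not of the form~$\hat t$, we choose arbitrary
approximating sequences.

Regular algebras satisfy the chosen equations by~(a). If $\frakA$ is not regular, take an equation
over~$C$ as in~\eqref{eq:bad}. Its left-hand side~$t$ is infinite, since otherwise $t_n=t$ for large~$n$.
Let $\hat t$ and~$(s_k)_k$ be the associated trees and let $h:C\times\{0,1\}\to A$ be the projection.
Then $s_k^h\neq\hat t^{\,h}$ for \emph{all}~$k$. So the equation for~$\hat t$ fails with respect to every filter.
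\end{proof}

\section{Folding and exchange}\label{sec:fold}

Limit equations still refer to regular languages, through the notion of approximation. We now
replace them by two purely combinatorial schemes.

\begin{defi}
Let $t$ be a closed tree.

(a) A set~$E$ of pairs $\langle u,v\rangle$ of vertices with $u\prec v$ is \emph{unavoidable} if every
infinite chain of vertices contains two vertices that form a pair in~$E$.

(b) A \emph{fold} $F=\langle W,f\rangle$ of~$t$ consists of a finite antichain~$W$ of vertices that
meets every infinite branch and a function $f:W\to\dom(t)$ with $f(w)\prec w$. It is an \emph{$E$-fold} if
$\langle f(w),w\rangle\in E$ for all $w\in W$.

(c) The \emph{graph} of~$F$ is obtained from~$t$ by redirecting the edge leading to each $w\in W$
to~$f(w)$, and deleting the subtree at~$w$. The redirected edges are called \emph{back edges}. We
denote by~$t_F$ the unravelling of this graph from the root.
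\end{defi}

By K\H{o}nig's lemma the graph of a fold is finite, so $t_F$ is a regular tree. Unavoidable sets are a
version for trees of the almost full relations of Veldman and Bezem~\cite{VB93}.

\begin{lem}\label{lem:filter}
The intersection of two unavoidable sets is unavoidable. For every unavoidable set~$E$ there exists an
$E$-fold.
\end{lem}
\begin{proof}
Let $E$ and~$E'$ be unavoidable. By Ramsey's theorem, every infinite chain has an infinite subchain
all of whose pairs are in~$E$. One of these pairs is in~$E'$.

For the second claim, let $W$ be the set of $\preceq$-minimal vertices~$w$ such that
$\langle u,w\rangle\in E$ for some~$u$, and let $f(w)$ be the $\preceq$-least such~$u$. This antichain
meets every infinite branch, and it is finite by K\H{o}nig's lemma.
\end{proof}

Consequently, the sets of $E$-folds, for unavoidable~$E$, generate a filter on the set of all folds
of~$t$. Similarly, regarding $\omega$ as a single branch, the unavoidable sets form a filter on the set
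of pairs $i<j$ of natural numbers. These are the filters in the next definition.

\begin{defi}
Let $X$ be a finite ranked set. The \emph{folding equation} of a tree $t\in\bbT_0X$ is
\[
  t=\lim_Ft_F\,.
\]
The \emph{exchange equation} of two sequences $(p_i)_{i<\omega}$ and $(r_i)_{i<\omega}$ of regular terms
over~$X$ is
\[
  \lim_{i<j}\,(p_ir_i)^\omega=\lim_{i<j}\,(p_ir_j)^\omega.
\]
\end{defi}

Although the terms $p_i$ and~$r_i$ need not be linear, both sides of an exchange equation consist of
closed trees, so the equation makes sense in every tree algebra. Spelled out, an algebra~$\frakA$
satisfies all folding equations if, and only if, the first of the following conditions holds for all finite
$C\subseteq A$. It satisfies all exchange equations if, and only if, the second one does. (For the
latter claim, apply~(E) to subsequences.)
\begin{itemize}
\item[(F)] For every $t\in\bbT_0C$, there is an unavoidable set~$E$ such that $\pi(t_F)=\pi(t)$ for
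  all $E$-folds~$F$.
\item[(E)] For all sequences $(p_i)_i$, $(r_i)_i$ of regular terms over~$C$, there are $i<j$ with
  $\pi((p_ir_i)^\omega)=\pi((p_ir_j)^\omega)$.
\end{itemize}
For a tree with unary labels $a_0,a_1,\dots$, condition~(F) says that
$a_0a_1a_2\cdots=a_0\cdots a_{i-1}(a_i\cdots a_{j-1})^\omega$ holds for an unavoidable set of pairs
$i<j$. This is the familiar fact by which a finite $\omega$-semigroup is determined by its Wilke
algebra~\cite{Wil93}. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
A finitary tree algebra is regular if, and only if, it satisfies all folding equations and all
exchange equations.
\end{thm}

We derive it from a statement about languages that parallels Arnold's characterisation of the
regular $\omega$-languages~\cite{Arn85}. Let $L\subseteq\bbT_0\Sigma$ with $\Sigma$ finite. For regular terms
$r$ and~$r'$, we write $r\sim_Lr'$ if
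\[
  q\bigl((pr)^\omega\bigr)\in L\iff q\bigl((pr')^\omega\bigr)\in L\,,
\]
for all regular terms $p$ and~$q$, where $q$ may be trivial. We say that $L$ \emph{respects folds} if,
for every closed tree~$t$, there is an unavoidable set~$E$ such that $t_F\in L\Leftrightarrow t\in L$ for all
$E$-folds~$F$.

\begin{prop}\label{prop:arnold}
A language $L\subseteq\bbT_0\Sigma$ is regular if, and only if, $\sim_L$ has finite index and $L$
respects folds.
\end{prop}

One direction uses standard arguments about runs. A similar construction of regular trees by means of
back edges can be found in \cite[Theorem~4.4]{Blu13}.

\begin{lem}\label{lem:sound}
If $L$ is regular, then $\sim_L$ has finite index and $L$ respects folds.
\end{lem}
\begin{proof}
Fix a parity automaton for~$L$. A branch is accepting if the least priority occurring infinitely often
on it is even.

A \emph{partial run} on a term may have arbitrary states at the root and at the occurrences of~$x$.
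It has to respect the transitions at all vertices not labelled by~$x$, and its infinite branches have to be accepting. With each
occurrence of~$x$ we associate the pair consisting of its state and the least priority on the path
leading to it. The \emph{profile} of the run consists of the state at the root and the set of these
pairs. There are finitely many profiles. So, for the first claim, it is sufficient to show that $r\sim_Lr'$
whenever the partial runs on $r$ and on~$r'$ have the same set of profiles.

The tree $q((pr)^\omega)$ is composed of copies of $q$, $p$, and~$r$. Given an accepting run on it, we
construct a run on $q((pr')^\omega)$ from the root downwards, matching every copy in the new tree with
a corresponding copy in the old tree that is entered in the same state. On copies of $q$ and~$p$ we
reuse the old partial run. On a copy of~$r'$ we use a partial run with the same profile as the one on the
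matching copy of~$r$, and we match each occurrence of~$x$ with an old occurrence that has the same pair.
An infinite branch of the new run either ends up inside one copy, or it is matched with a branch of
the old run that has the same least priority in each copy. In both cases it is accepting. By symmetry,
$r\sim_Lr'$.

For the second claim we may assume that $t\in L$, as the complement of~$L$ is also regular. Fix an
accepting run on~$t$. Let $E$ be the set of all pairs $u\prec v$ such that $u$ and~$v$ carry the same
state and the least priority on the segment $[u,v):=\{\,y\mid u\preceq y\prec v\,\}$ is even. This set is
unavoidable, since every infinite chain lies on an accepting branch and contains infinitely many
vertices with the same state.

Let $F=\langle W,f\rangle$ be an $E$-fold. The states on the graph of~$F$ respect the transitions. Hence
it remains to check that every infinite path in the graph is accepting. Among the vertices that the path
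visits infinitely often, let $z$ be one of least priority. Between two visits of~$z$, the path must use
a back edge with $z\in[f(w),w)$, since otherwise it would stay strictly below~$z$. So one such back
edge is used infinitely often. Between two of its uses the path visits every $y\in[f(w),w)$, because
the subtree at~$y$ can be entered from outside only through~$y$. It follows that the priority of~$z$ is the least
one on $[f(w),w)$. This priority is even.
\end{proof}

For the other direction we need the theorem of Colcombet, Doumane, and Kuperberg. Let $\bbR_n\Sigma$ be
the set of regular trees over $\Sigma\cup\{x_0,\dots,x_{n-1}\}$ whose root is not a variable and in which
every~$x_i$ occurs at least once, possibly infinitely often. A \emph{system} of arity~$n$ is a finite
graph with an initial vertex whose vertices are labelled by elements of a ranked set. A vertex with a
label of arity~$k$ has $k$ ordered outgoing edges, each leading to a vertex or to one of the variables
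$x_0,\dots,x_{n-1}$, and all vertices and variables are reachable from the initial vertex. If the labels
of a system~$G$ are in~$\bbR\Sigma$, we obtain a tree $\val(G)\in\bbR_n\Sigma$ by substituting them into each
other along the edges and unravelling. A \emph{congruence} on~$\bbR\Sigma$ is an equivalence relation on
each $\bbR_n\Sigma$ such that replacing the labels of a system by equivalent ones yields an equivalent value.

\begin{thm}[Colcombet, Doumane, Kuperberg~\cite{CDK25}]\label{thm:CDK}
Let $\approx$ be a congruence on~$\bbR\Sigma$ with finitely many classes of each arity. Every union of
classes of arity~$0$ is of the form $K\cap\bbR_0\Sigma$, for a regular language~$K$.
\end{thm}

In the terminology of~\cite{CDK25}, the quotient $\bbR\Sigma/{\approx}$ is a rankwise-finite algebra, and
the theorem says that the languages of regular trees recognised by such an algebra are regular.

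\begin{lem}\label{lem:trace}
If $\sim_L$ has finite index, there is a regular language~$K$ that contains the same regular trees
as~$L$.
\end{lem}
\begin{proof}
In this proof, $q$ and the components of tuples $\bar r=\langle r_0,\dots,r_{n-1}\rangle$ range over
regular terms and the trivial term. For $z,z'\in\bbR_0\Sigma$, we set $z\approx z'$ if
$q(z)\in L\Leftrightarrow q(z')\in L$ for all~$q$. For $s,s'\in\bbR_n\Sigma$, we set
\[
  s\approx s'\quad\text{if}\quad s(\bar r)^\omega\approx s'(\bar r)^\omega\ \text{ for all }\bar r\,,
\]
where $s(\bar r)$ is the term obtained by substituting $r_k$ for~$x_k$. Then $L\cap\bbR_0\Sigma$ is a union of
$\approx$-classes. By Theorem~\ref{thm:CDK}, it remains to show that $\approx$ is a congruence with
finitely many classes of each arity.

Systems being finite, it is sufficient for the first claim to consider two systems $G$ and~$G'$ that differ
at a single vertex~$v$, where they have labels $s\approx s'$. Fix $q$ and~$\bar r$. We add to~$G$ finite
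graphs for $q$ and~$\bar r$. The edges of~$G$ leading to~$x_k$ are redirected to the graph for~$r_k$, and
all edges leading to~$x$ are redirected to the initial vertex of~$G$. The resulting graph~$H$, started
at the root of~$q$, has the value $q(\val(G)(\bar r)^\omega)$. Let $q'$ be the term obtained by evaluating~$H$
from this starting point while replacing every visit of~$v$ by~$x$. Let $r'_k$ be obtained in the same
way starting from the $(k+1)$-th successor of~$v$. These terms are regular or trivial, and they do not depend on the label
of~$v$. Hence
\[
  q\bigl(\val(G)(\bar r)^\omega\bigr)=q'\bigl(s(\bar r')^\omega\bigr)
  \quad\text{and}\quad
  q\bigl(\val(G')(\bar r)^\omega\bigr)=q'\bigl(s'(\bar r')^\omega\bigr)\,.
\]
As $s\approx s'$, both trees are in~$L$ or neither is. Thus $\val(G)\approx\val(G')$.

Let us count the classes. A closed tree~$z$ is a term with $(pz)^\omega=p(z)$. Consequently, $z\sim_Lz'$ and
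$z\in L\Leftrightarrow z'\in L$ together imply $z\approx z'$. So there are finitely many classes of
arity~$0$. Now consider $s\in\bbR_n\Sigma$ and a tuple~$\bar r$ with $r_k$ non-trivial. Let $p$ be the
unique term satisfying
\[
  p=s(r_0p,\dots,r_{k-1}p,\,x,\,r_{k+1}p,\dots,r_{n-1}p)\,.
\]
It is regular and does not depend on~$r_k$. The tree $z:=s(\bar r)^\omega$ and the tree $p(r_k(z))$ both
solve the equation $y=s(r_0(y),\dots,r_k(z),\dots,r_{n-1}(y))$, which has only one solution. Hence
$z=p(r_k(z))$, that is,
\[
  s(\bar r)^\omega=(pr_k)^\omega.
\]
It follows that the $\approx$-class of $s(\bar r)^\omega$ does not change when we replace~$r_k$ by a
$\sim_L$-equivalent term. Therefore the class of~$s$ is determined by the classes of the trees
$s(\bar r)^\omega$, for a fixed finite set of tuples~$\bar r$. This leaves only finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arnold}]
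One direction is Lemma~\ref{lem:sound}. For the other one, let $K$ be the language from
Lemma~\ref{lem:trace} and let $t$ be a closed tree. Both $L$ and~$K$ respect folds, the latter by
Lemma~\ref{lem:sound}. Let $E$ and~$E'$ be the corresponding unavoidable sets for~$t$. By
Lemma~\ref{lem:filter} there is an $(E\cap E')$-fold~$F$. As $t_F$ is regular, we obtain
\[
  t\in L\iff t_F\in L\iff t_F\in K\iff t\in K\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a finite set $C\subseteq A$ and let $L_a:=\pi^{-1}(a)\cap\bbT_0C$, for $a\in A_0$.

$(\Rightarrow)$ We apply Lemma~\ref{lem:sound} to the finitely many regular languages~$L_a$. Condition~(F)
for a tree~$t$ holds since $L_{\pi(t)}$ respects folds. For~(E), choose $i<j$ such that
$r_i\sim_{L_a}r_j$ for all~$a$.

$(\Leftarrow)$ For a regular term~$r$ over~$C$, let $\mu_r$ be the function that maps a regular term~$p$ over~$C$
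to $\pi((pr)^\omega)\in A_0$. We claim that there are only finitely many such functions. Otherwise, let
$J_0$ be an infinite set of terms~$r$ whose functions~$\mu_r$ are pairwise different. Given an infinite set
$J_i\subseteq J_0$, choose a term~$p_i$ such that $r\mapsto\mu_r(p_i)$ is not constant on~$J_i$. As $A_0$
is finite, this map is constant on some infinite set $J_{i+1}\subseteq J_i$. Choose $r_i\in J_i$ where it has a
different value. For $i<j$, we then have $r_j\in J_{i+1}$ and, hence,
$\mu_{r_i}(p_i)\neq\mu_{r_j}(p_i)$. This contradicts~(E).

By associativity, the product of a tree $q(z)$ depends only on $q$ and~$\pi(z)$. Therefore $\mu_r=\mu_{r'}$
implies $r\sim_{L_a}r'$, and $\sim_{L_a}$ has finite index. Furthermore, $L_a$ respects folds by~(F). By
Proposition~\ref{prop:arnold}, every~$L_a$ is regular. By Lemma~\ref{lem:zero}, so is~$\frakA$.
\end{proof}

\begin{rem}
One might hope to remove the existential quantifier from~(F) by defining~$E$ from~$t$. This cannot be
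done in $\MSO$. Consider full binary trees over $\{a,b\}$ and a regular algebra recognising the trees that
contain~$b$. If a suitable set~$E$ were uniformly definable, then so would be the $E$-fold from the proof of
Lemma~\ref{lem:filter}. Its finite graph contains a vertex labelled~$b$ whenever $t$ does. Taking the
lexicographically first such vertex would give a definable choice function on the binary tree, which
does not exist by a theorem of Gurevich and Shelah~\cite{GS83}.
\end{rem}

\section{Non-linear trees}\label{sec:nonlinear}

We turn to the algebras considered in~\cite{Blu26}. Their sorts are the finite sets~$\xi$ of variables, and
$\bbT^\times_\xi A$ consists of the trees with variables from~$\xi$ whose root is not a variable and in
which every variable from~$\xi$ occurs at least once, possibly infinitely often. A
\emph{$\bbT^\times$-algebra} has a product $\pi:\bbT^\times A\to A$ satisfying the same two laws as before.
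In addition, each domain is partially ordered and the product is monotone. A finitary
$\bbT^\times$-algebra is \emph{$\MSO$-definable} if, for some finite set~$C$ of generators, all sets
$\{\,t\in\bbT^\times C\mid\pi(t)\geq a\,\}$ are regular. In this case the same holds for every finite
set~$C$ (see \cite[Section~2]{Blu26}). Since each domain is finite, it is equivalent to require that all sets
$\pi^{-1}(a)\cap\bbT^\times C$ are regular. So the ordering will play no role below.

We define the folds of a tree $t\in\bbT^\times_\xi X$ by treating the variables as letters of arity~$0$.
For every~$d$, the set of pairs $\langle u,v\rangle$ with $|v|>d$ is unavoidable. Hence the folds~$F$ for
which $t_F$ still contains all variables from~$\xi$ form a set in our filter. Restricting the filter to this
set, we obtain the \emph{folding equation} $t=\lim_Ft_F$ of~$t$.

\begin{thm}\label{thm:nonlinear}
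A finitary $\bbT^\times$-algebra is $\MSO$-definable if, and only if, it satisfies all folding equations.
\end{thm}
\begin{proof}
For a finite set $C\subseteq A$ and an element $a\in A_\xi$, we regard
$L:=\pi^{-1}(a)\cap\bbT^\times_\xi C$ as a language of closed trees over $\Sigma:=C\cup\xi$.

$(\Rightarrow)$ Every such language is regular, so it respects folds by Lemma~\ref{lem:sound}. This gives
the folding equations.

$(\Leftarrow)$ A closed tree over~$\Sigma$ is either a single variable or an element of
$\bbT^\times_\zeta C$, for some $\zeta\subseteq\xi$. Therefore the folding equations imply that $L$ respects
folds. Similarly, a term over~$\Sigma$ is either a single variable from~$\xi$ or an element of
$\bbT^\times_\zeta C$, for some $\zeta\subseteq\xi\cup\{x\}$. Let $r$ and~$r'$ be regular terms of the
second kind with the same sort and the same product. Then $q((pr)^\omega)$ and $q((pr')^\omega)$ are either equal, or
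they are the flattenings of two trees in $\bbT^\times\bbT^\times C$ that differ only in that one has the
label~$r$ where the other has the label~$r'$. In the latter case they have the same sort and, by
associativity, the same product. Hence $r\sim_Lr'$. It follows that $\sim_L$ has finite index, and $L$ is regular
by Proposition~\ref{prop:arnold}.
\end{proof}

Writing each folding equation as two inequalities, we obtain a system of the kind asked for
in~\cite{Blu26}.

\section{Counterexamples}\label{sec:counter}

We return to linear trees and show that the above results cannot be simplified in the obvious ways.
Our examples are variants of the algebra of Boja\'nczyk and Klin~\cite{BK19}. We borrow their idea of
remembering a tree completely as long as it has no closed subtree.

Let $\Sigma:=\{a,b,c\}$, where $a$ and~$b$ are binary and $c$ has arity~$0$. Fix a set~$P$ of closed trees
over $\{a,b\}$ that is closed under subtrees and that does not contain all such trees. We call a tree
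$t\in\bbT_n\Sigma$ \emph{plain} if it has no closed subtree, and \emph{marked} if it contains the letter~$c$
or has a subtree in~$P$. A plain tree is a finite binary tree with at most $n$ leaves, so there are only
finitely many of each arity. We set $s\approx_Pt$ if $s=t$, or if $s$ and~$t$ are not plain, contain the
same variables, and are both marked or both unmarked.

For $S\in\bbT\bbT\Sigma$, we call the edge from~$v$ to its $(i+1)$-th successor \emph{relevant} if $x_i$ occurs
in~$S(v)$. A vertex is \emph{relevant} if it is reachable from the root by relevant edges. These are the
vertices that contribute to $\Flat(S)$.

\begin{lem}\label{lem:AP}
The tree $\Flat(S)$ is marked if, and only if, there is a relevant vertex~$v$ such that
\begin{enumerate}
\item[(i)] $S(v)$ is marked, or
\item[(ii)] $\Flat(S|_v)\in P$ and all relevant vertices $w\succeq v$ have plain labels.
\end{enumerate}
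Furthermore, $\approx_P$ is a congruence and $\frakA_P:=\bbT\Sigma/{\approx_P}$ is a finitary tree algebra.
\end{lem}
\begin{proof}
Each of (i) and~(ii) implies that $\Flat(S)$ is marked. Conversely, suppose that $\Flat(S)$ is marked and that no
vertex satisfies~(i). Then $\Flat(S)$ has a subtree in~$P$, and this subtree is not contained in a single
label of~$S$. So it contains $\Flat(S|_v)$, for some relevant~$v$, which implies that $\Flat(S|_v)\in P$. If a
relevant vertex $w\succeq v$ had a label with a closed subtree, this subtree would belong to~$P$ and $w$ would
satisfy~(i). Hence (ii) holds.

Suppose that $T$ is obtained from~$S$ by replacing all labels by $\approx_P$-equivalent ones. Then $S$ and~$T$ have
the same relevant vertices, and their flattenings contain the same variables. The tree $\Flat(S)$ is plain if,
and only if, all relevant labels from~$\bbT\Sigma$ are plain and every relevant vertex has a relevant
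variable below it. In this case $\Flat(S)=\Flat(T)$, and the same holds with $S$ and~$T$ interchanged. Finally, conditions (i) and~(ii) are the same
for $S$ and for~$T$. Hence $\Flat(S)\approx_P\Flat(T)$. The quotient has finitely many elements of each
arity and it is generated by the classes of the three letters.
\end{proof}

Below we use the terms $\hat a:=a(x,x)$ and $\hat b:=b(x,x)$. An infinite product of these is a tree
whose labels are constant on every level.

\begin{thm}\label{thm:counter}
There is a finitary tree algebra~$\frakA$ that satisfies all folding equations and that is not regular. In
particular, for every finite set~$X$ and every $t\in\bbT X$, there is a regular tree~$t'$ such that $\frakA$
satisfies $t=t'$.
\end{thm}
\begin{proof}
Let $P$ be the set of all subtrees of the trees $(\hat a^n\hat b)^\omega$, for $n\geq1$, and set
$\frakA:=\frakA_P$. For $p_i:=r_i:=\hat a^{i+1}\hat b$, the tree $(p_ir_i)^\omega$ is marked, while
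$(p_ir_j)^\omega$ is not if $i<j$. So $\frakA$ violates~(E). By Lemma~\ref{lem:sound} it is not regular, and no
regular language contains exactly the marked trees among the closed regular ones.

To verify~(F), we set
\[
  Z:=P\cup\{\hat a^\omega\}\cup\{\,\hat a^k\hat b\,\hat a^\omega\mid k<\omega\,\}\,.
\]
This set is closed under subtrees and consists of regular trees. Furthermore, if a closed tree~$s$ agrees
with trees from~$P$ up to arbitrarily large depths, then $s\in Z$. Indeed, $s$ is then an infinite product
of $\hat a$ and~$\hat b$, and if $\hat b$ occurs twice, the gap between the first two occurrences determines~$n$.

Let $t$ be a closed tree over a finite subset of~$A$. Replacing every label by a representative, we obtain
a tree $S\in\bbT_0\bbT\Sigma$. As $A_0$ has just the two elements `marked' and `unmarked', we have to find an unavoidable
set~$E$ such that, for all $E$-folds~$F$, the tree $\Flat(S_F)$ is marked if, and only if, $\Flat(S)$ is. Set
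$s_v:=\Flat(S|_v)$. If $s_v\notin Z$, we choose $d(v)$ such that no tree in~$P$ agrees with~$s_v$ on the
first $d(v)$ levels. Otherwise, we set $d(v):=0$. If $\Flat(S)$ is marked, let $v_0$ be a vertex as in
Lemma~\ref{lem:AP}. If not, let $v_0$ be the root. We define $E$ as the set of all pairs $u\prec v$ such that
\begin{enumerate}
\item $|v|>|v_0|$ and $|v|>|u'|+d(u')$ for all $u'\preceq u$, and
\item if $v$ is relevant and $s_v\in Z$, then $s_u=s_v$.
\end{enumerate}
Consider an infinite chain. If infinitely many of its vertices~$v$ are relevant and satisfy $s_v\in Z$, the
corresponding trees~$s_v$ are subtrees of one regular tree, and infinitely many of them are equal.
Otherwise, (2) is vacuous from some point on. In both cases there is an infinite subchain all of whose
pairs satisfy~(2). Its first vertex and a sufficiently deep one also satisfy~(1). Thus $E$ is unavoidable.

Let $F=\langle W,f\rangle$ be an $E$-fold. For a vertex~$v$ of its graph, we denote by~$s^F_v$ the
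flattening of the unravelling from~$v$. A back edge counts as relevant if the edge it replaces is. Note that
relevant edges of the graph lead from relevant vertices of~$S$ to relevant ones. We claim that
\begin{equation}\label{eq:same}
  s^F_v=s_v\,,\qquad\text{for all relevant vertices $v$ of the graph with } s_v\in Z\,.
\end{equation}
By~(2), the set of these vertices is closed under relevant edges, and redirecting such an edge does not
change the tree~$s_w$ at its target. Therefore both families $(s_v)_v$ and $(s^F_v)_v$ solve the system of
equations $y_v=S(v)(y_{w_0},\dots,y_{w_{n-1}})$, where $w_0,\dots,w_{n-1}$ are the successors of~$v$ in the
graph. No label $S(v)$ is a variable, so this system has only one solution.

Suppose that $\Flat(S)$ is marked. By~(1), the vertex~$v_0$ belongs to the graph. Either $S(v_0)$ is marked,
or we have $s^F_{v_0}=s_{v_0}\in P$ by~\eqref{eq:same}. In both cases $\Flat(S_F)$ is marked.

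Conversely, suppose that $\Flat(S_F)$ is marked. If $S_F$ has a relevant vertex with a marked label, then so
does~$S$ and we are done. Otherwise, Lemma~\ref{lem:AP} yields a relevant vertex~$v$ of the graph with
$s^F_v\in P$. Among the vertices reachable from~$v$ by relevant edges of the graph, let $u$ be one of minimal depth.
Then $s^F_u\in P$. Consider a path of relevant edges of~$S$ from~$u$ to some $w\in W$. The vertex $f(w)$ is
reachable from~$v$ and comparable with~$u$, so $u\preceq f(w)$ by the choice of~$u$. By~(1), it follows that
$|w|>|u|+d(u)$. Every label contributes at least one level to the flattening. Hence $s_u$ and~$s^F_u$ agree on the
first $d(u)$ levels. By the choice of $d(u)$, this implies that $s_u\in Z$. Now \eqref{eq:same} gives
$s_u=s^F_u\in P$, and $\Flat(S)$ is marked. This proves~(F).

For the last claim of the theorem, first let $t\in\bbT_0X$. There are only finitely many functions
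$h:X\to A$. By Lemma~\ref{lem:filter}, we can find a single fold~$F$ with $(t_F)^h=t^h$ for all of them, and we can take
$t':=t_F$. A tree with variables has only finitely many maximal closed subtrees, and we
replace each of them in this way.
\end{proof}

Thus the conjecture from~\cite{Blu20} is false if $t'$ has to be an actual tree, the exchange equations
cannot be omitted from Theorem~\ref{thm:main}, and Theorem~\ref{thm:CDK} does not carry over to linear
trees. Our final result shows that the folding equations are also needed. More generally, every
axiomatisation has to mention continuum many trees.

\begin{thm}\label{thm:many}
Let $\calS$ be a set of fewer than $2^{\aleph_0}$ trees over finite ranked sets. There is a non-regular finitary
tree algebra that satisfies every equation which holds in all regular algebras and involves only trees
from~$\calS$. In particular, there is a non-regular finitary tree algebra satisfying all exchange equations.
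\end{thm}
\begin{proof}
An element of~$\frakA_P$ is either a plain tree, or it is given by a set of variables and one bit saying
whether it is marked. Hence we can regard all algebras~$\frakA_P$ as having the same domain. By
Lemma~\ref{lem:AP} and its proof, their products differ only because of condition~(ii). The algebra
$\frakA_\emptyset$ is regular, as every $\approx_\emptyset$-class is definable in $\MSO$.

Let $N$ be the set containing all regular closed trees over $\{a,b\}$ and all trees $\Flat(S|_v)$ whose
membership in~$P$ is tested by~(ii) when we evaluate a tree from~$\calS$ under some assignment. The latter
trees are composed of plain labels, so $N$ does not depend on~$P$. It has fewer than $2^{\aleph_0}$ elements.

Two infinite products of $\hat a$ and~$\hat b$ have a common subtree only if the corresponding words have a
common suffix. As each word shares a suffix with only countably many others, there are $2^{\aleph_0}$ such
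products no two of which have a common subtree. One of them has no subtree in~$N$. Let $P$ be the set of its
subtrees. Then $\frakA_P$ and~$\frakA_\emptyset$ give the same value to every tree from~$\calS$ under every
assignment. So $\frakA_P$ satisfies the equations in question. But it recognises the language of all
marked closed trees over $\{a,b\}$, which is non-empty and contains no regular tree. Hence $\frakA_P$ is not
regular.

For the last claim, note that exchange equations involve only regular trees, and that there are only
countably many of these up to renaming.
\end{proof}

\section{Conclusion}

We have obtained two axiomatisations of the pseudo-variety of regular tree algebras. The first one has the
shape conjectured in~\cite{Blu20}: it equates every closed tree with a limit of regular trees. The second one
consists of the folding and exchange equations, and it describes regularity without any reference to
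automata or logic. Both of its schemes are needed for linear trees, while folding suffices for non-linear ones.

Two questions remain. The counterexample in Theorem~\ref{thm:counter} depends on linearity, since by
Theorem~\ref{thm:nonlinear} no $\bbT^\times$-algebra behaves in the same way. We do not know whether a finitary
$\bbT^\times$-algebra is already $\MSO$-definable if, for every tree~$t$, it satisfies $t=t'$ for some actual
regular tree~$t'$, which is not required to be a fold of~$t$. Secondly, although the statement of
Theorem~\ref{thm:main} is free of automata, its proof is not. It would be interesting to derive the closure of
our class under projection directly from the two laws.

\begin{thebibliography}{99}

\bibitem{Arn85}
A.~Arnold, \emph{A syntactic congruence for rational $\omega$-languages},
Theoretical Computer Science 39 (1985), 333--335.

\bibitem{BS13}
M.~Bilkowski and M.~Skrzypczak, \emph{Unambiguity and uniformization problems on infinite trees},
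in Proc.\ CSL 2013, LIPIcs 23, 81--100.

\bibitem{Blu13}
A.~Blumensath, \emph{An algebraic proof of Rabin's Tree Theorem},
Theoretical Computer Science 478 (2013), 1--21.

\bibitem{Blu20}
A.~Blumensath, \emph{Regular tree algebras},
Logical Methods in Computer Science 16(1) (2020), 16:1--16:25. arXiv:1808.03559.

\bibitem{Blu21}
A.~Blumensath, \emph{Algebraic language theory for Eilenberg--Moore algebras},
Logical Methods in Computer Science 17(2) (2021).

\bibitem{Blu26}
A.~Blumensath, \emph{The expansion problem for infinite trees},
Logical Methods in Computer Science 22(1) (2026), 20:1--20:60. arXiv:2308.01174.

\bibitem{BK19}
M.~Boja\'nczyk and B.~Klin, \emph{A non-regular language of infinite trees that is recognized by a
sort-wise finite algebra}, Logical Methods in Computer Science 15(4) (2019), 11:1--11:13.

\bibitem{CFL19}
O.~Carton, O.~Finkel, and D.~Lecomte, \emph{Polishness of some topologies related to word or tree
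automata}, Logical Methods in Computer Science 15(2) (2019). arXiv:1710.04002.

\bibitem{CDK25}
T.~Colcombet, A.~Doumane, and D.~Kuperberg, \emph{Tree algebras and bisimulation-invariant MSO on finite
graphs}, in Proc.\ ICALP 2025, LIPIcs 334, 152:1--152:16. Extended version (2026): arXiv:2407.12677.

\bibitem{ES76}
S.~Eilenberg and M.~P. Sch\"utzenberger, \emph{On pseudovarieties},
Advances in Mathematics 19 (1976), 413--418.

\bibitem{GS83}
Y.~Gurevich and S.~Shelah, \emph{Rabin's uniformization problem},
Journal of Symbolic Logic 48 (1983), 1105--1119.

\bibitem{MU19}
S.~Milius and H.~Urbat, \emph{Equational axiomatization of algebras with structure},
in Proc.\ FoSSaCS 2019, 400--417.

\bibitem{Rei82}
J.~Reiterman, \emph{The Birkhoff theorem for finite algebras},
Algebra Universalis 14 (1982), 1--10.

\bibitem{SS10}
S.~Schwarz and L.~Staiger, \emph{Topologies refining the Cantor topology on $X^\omega$},
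in Proc.\ IFIP TCS 2010, 271--285.

\bibitem{Tho97}
W.~Thomas, \emph{Languages, automata, and logic},
in Handbook of Formal Languages, vol.~3, Springer, 1997, 389--455.

\bibitem{VB93}
W.~Veldman and M.~Bezem, \emph{Ramsey's theorem and the pigeonhole principle in intuitionistic
mathematics}, Journal of the London Mathematical Society 47 (1993), 193--211.

\bibitem{Wil93}
T.~Wilke, \emph{An algebraic theory for regular languages of finite and infinite words},
International Journal of Algebra and Computation 3 (1993), 447--489.

\end{thebibliography}

\end{document}
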